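\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbf{T}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\mathrm{d}}

\title{Optimal non-collapsing and finite time singularities of flows of G$_2$ structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a large class of flows of G$_2$ structures, including the Laplacian flow and the modified Laplacian co-flow, stays non-collapsed as long as $\int\sup_M|\T|^2\dd t$ is finite. Chen's $\kappa$-non-collapsing theorem needs the fourth power of the torsion $\T$, and it applies only to balls with a scalar curvature bound. Ours applies to every ball and gives a uniform Sobolev inequality. In this class of flows, both the exponent $2$ and the supremum norm are optimal. We also remove hypotheses from Chen's theorems on finite time singularities.
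\end{abstract}

\section{Introduction}

Let $\phi$ be a G$_2$ structure on a compact connected 7-manifold $M$, with metric $g$ and dual 4-form $\psi$. Its torsion $\T$ is given by $\nabla_a\phi_{bcd}=\T_{ae}\psi_{ebcd}$. We compute in orthonormal frames and orient $M$ as in \cite{Karigiannis}, so that
\begin{equation}\phi_{ijk}\phi_{abk}=g_{ia}g_{jb}-g_{ib}g_{ja}-\psi_{ijab}.\label{contraction}\end{equation}
The velocity of a family of G$_2$ structures is described by a symmetric tensor $h$ and a vector field $X$:
\begin{equation}\partial_t\phi_{ijk}=h_{il}\phi_{ljk}+h_{jl}\phi_{ilk}+h_{kl}\phi_{ijl}+X_l\psi_{lijk},\qquad \partial_tg=2h.\end{equation}
The other orientation changes the signs of $\psi$, $\T$ and $X$, and affects none of our theorems.

The two basic examples are Bryant's Laplacian flow $\partial_t\phi=\Delta_\phi\phi$ of closed structures \cite{Bryant,LotayWei}, and Grigorian's modified Laplacian co-flow of co-closed structures \cite{Grigorian},
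\begin{equation}\partial_t\psi=\Delta_\psi\psi+2\dd((A-\Tr\T)\phi).\label{coflow}\end{equation}
Chen \cite{Chen} treated them together. He called a flow \emph{reasonable} if it has short time existence and uniqueness and satisfies
\begin{equation}\begin{split}
h&=-\Ric+C+L(\T)+\T*\T,\\
X&=C+L(\T)+L(\Rm)+L(\nabla\T)+\T*\T,\\
\partial_t\T&=\Delta\T+L(\T)+L(\nabla\T)+\Rm*\T\\
&\qquad+\nabla\T*\T+\T*\T+\T*\T*\T.
\end{split}\label{reasonable}\end{equation}
Here $C$, $L$ and $*$ are constant, linear and multilinear expressions built from $g$, $\phi$ and $\psi$. For non-collapsing we only need an inequality. Write $(\dv\T)_j=\nabla_i\T_{ij}$.

\begin{definition}
A smooth family of G$_2$ structures is \emph{admissible} if, for some constant $\Lambda$,
\begin{equation}|h+\Ric|+|X-\dv\T|\le\Lambda(1+|\T|^2).\label{admissible}\end{equation}
\end{definition}

The Laplacian flow is admissible, since there $X=0=\dv\T$. So is the modified co-flow, where $X=\nabla\Tr\T=\dv\T$. So are all the Ricci-harmonic flows $h=-\Ric+\T*\T$, $X=\dv\T+\T*\T$, which are also reasonable \cite{DGK,DwivediSuan}.

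For reasonable flows, Chen's $\kappa$-non-collapsing theorem \cite[Theorem 4.2]{Chen} takes the following form. A bound on
\begin{equation}\int_0^{t_0}(t_0+\rho^2-t)\sup_M|\T|^4\,\dd t\label{chen-integral}\end{equation}
gives $\Vol B(p,r)\ge\kappa r^7$ at time $t_0$, for those balls with $r<\rho$ on which $R\le r^{-2}$. To keep a fixed scale $\rho$ up to a finite time $T$, as in Perelman's theorem \cite{Perelman}, one therefore needs $\int_0^T\sup_M|\T|^4\dd t<\infty$. Later work on the entropy of the Laplacian flow assumes bounded torsion. This includes Ishida's Sobolev inequality \cite{Ishida} and the pseudolocality theorems of He and Yan \cite{HeYan1,HeYan2}.

Our main result is Theorem \ref{main}. It shows that for an admissible flow the scale invariant condition
\begin{equation}\int_0^T\sup_M|\T|^2\,\dd t<\infty\label{L2}\end{equation}
implies a uniform Sobolev inequality, together with
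\begin{equation}\Vol_{g(t)}B_{g(t)}(p,r)\ge\kappa r^7\quad\text{for all }p\in M,\ r\le1,\ t<T.\label{all-balls}\end{equation}
Nothing is assumed about the curvature of the ball. Combined with explicit examples, this settles the whole range of Lebesgue conditions: \emph{the condition $\T\in L^q_tL^p_x$ implies (\ref{all-balls}) for all admissible flows if and only if $p=\infty$ and $q\ge2$.}

On the scale $\sqrt{T-t}$, which is the one needed for blow-up limits, the same theorem only requires
\begin{equation}\sum_{k=0}^\infty\Big(\int_{J_k}\sup_M|\T|^2\,\dd t\Big)^2<\infty,\qquad J_k=[T-2^{-k}T,\,T-2^{-k-1}T].\label{dyadic}\end{equation}
This follows from (\ref{L2}). By the Cauchy--Schwarz inequality, it also follows from Chen's condition
\begin{equation}\int_0^T(T-t)\sup_M|\T|^4\,\dd t<\infty.\label{chen-condition}\end{equation}

Two ideas enter the proof. First, we subtract from Perelman's functional a weighted $L^2$ norm of $\T$ with a decreasing coefficient. The decrease pays for the quartic error in Chen's formula whenever $\int\sup_M|\T|^2\dd t$ is small. Second, the Ricci tensor of a G$_2$ structure is a divergence, up to terms quadratic in $\T$. This lets us use a functional containing no curvature to cross the remaining time intervals and to remove the condition on $R$.

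Now let $T$ be a finite maximal existence time. Chen \cite[Theorem 5.4]{Chen} found a torsion-free blow-up limit with maximal volume growth, assuming both (\ref{chen-condition}) and $\sup_M(|R|+|\T|^2)=o((T-t)^{-1})$. We drop the second hypothesis, and for admissible flows we weaken the first to (\ref{dyadic}). We also show that every reasonable flow satisfies
\begin{equation}1+\sup_M(|\Rm|+|\T|^2+|\nabla\T|)(t)\ge c\Big(\int_t^T(1+\sup_M|\T|)\,\dd s\Big)^{-2},\end{equation}
and that the second estimate of \cite[Theorem 5.3]{Chen} holds without (\ref{chen-condition}). For Ricci-harmonic flows, Dwivedi and Suan \cite{DwivediSuan} recently removed (\ref{chen-condition}) from the first estimate of that theorem.

Section 2 contains a Shi-type estimate which is linear in the torsion. Section 3 treats the two entropy functionals. The non-collapsing theorem and the examples are in Section 4, and the applications to singularities are in Section 5.

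\section{Shi-type estimate}

From now on, $c$ and $C$ are positive constants depending only on $\Lambda$, or on the coefficients in (\ref{reasonable}). We put
\begin{equation}\sigma=1+|\T|^2,\qquad\Theta(t)=\sup_M\sigma.\end{equation}
Let $V_k=\T_{ij}\phi_{ijk}$ and $(\curl V)_k=\nabla_iV_j\phi_{ijk}$. We use the following standard identities \cite{Karigiannis,DGK}:
\begin{gather}
R_{ij}=\nabla_p(\T_{iq}\phi_{pqj})-\nabla_iV_j+\T*\T,\qquad R=-2\dv V+\T*\T,\label{ricci}\\
\dv\T+\curl V=\nabla\Tr\T+\T*\T,\label{curl}\\
\partial_t\T_{ij}=\nabla_ph_{qi}\phi_{pqj}+\nabla_iX_j+\T*h+\T*X.\label{variation}
\end{gather}
The first two lines come from the G$_2$ Bianchi identity $\nabla_i\T_{jk}-\nabla_j\T_{ik}=L(\Rm)+\T*\T$. For instance, by (\ref{contraction}) the left side of (\ref{curl}) is $\nabla_i\T_{ki}-\nabla_i\T_{pq}\psi_{pqki}+\T*\T$. This equals $\nabla_k\Tr\T+L(\Rm)+\T*\T$. The term $L(\Rm)$ vanishes, because the G$_2$-module of curvature tensors has no 7-dimensional summand.

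In the rest of this section the flow is reasonable, and
\begin{equation}Q(t)=\sup_M(1+|\Rm|^2+|\T|^4+|\nabla\T|^2)^{1/2}.\end{equation}
Chen's Shi-type estimate \cite[Theorem 2.1]{Chen} says that a bound for $Q$ on $[t-2\eta,t]$ gives bounds for all $\nabla^k\Rm$ and $\nabla^k\T$ on $[t-\eta,t]$. These depend only on $k$, $\eta$, the bound for $Q$ and a bound for the coefficients. Its proof also shows that $y=1+|\Rm|^2+|\T|^4+|\nabla\T|^2$ satisfies $(\partial_t-\Delta)y\le Cy^{3/2}$. By the maximum principle, there is $C_0\ge1$ with
\begin{equation}Q(t_2)^{-1}\ge Q(t_1)^{-1}-C_0(t_2-t_1)\qquad\text{for }t_1\le t_2.\label{doubling}\end{equation}
Fix $\eta=1/C_0$. For $K\ge1$, the rescaled family $K^{3/2}\phi(t/K)$ satisfies equations of the form (\ref{reasonable}) with no larger coefficients. The constant term in $h$ is multiplied by $K^{-1}$.

The next two statements sharpen a step in the proof of \cite[Theorem 5.3]{Chen}, which follows Wang \cite{Wang}. They require no non-collapsing.

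\begin{lemma}\label{linear-shi}
If $Q\le K$ on $[t-2\eta/K,t]$, then for $0\le k\le3$,
\begin{equation}\sup_M|\nabla^k\T|(t)\le CK^{1+k/2}\int_{t-\eta/K}^t\sup_M|\T|\,\dd s.\end{equation}
\end{lemma}

\begin{proof}
Rescale by $K$. On $[t-\eta,t]$ all derivatives of $\Rm$, $\T$ and $h$ are then bounded. Each lower order term in the equation for $\T$ has a factor $\T$ or $\nabla\T$. So $\partial_t\T=\Delta\T+B_1*\nabla\T+B_0*\T$, where $B_0$, $B_1$ and their derivatives are bounded. Hence
\[(\partial_t-\Delta)|\nabla^j\T|^2\le-|\nabla^{j+1}\T|^2+C\sum_{i\le j}|\nabla^i\T|^2,\qquad j\le3.\]
Fix $s\in[t-\eta,t-\eta/2]$. For $t'\in[s,t]$, the function $\Phi=\sum_{j=0}^3(\frac{t'-s}{3})^j|\nabla^j\T|^2$ satisfies $(\partial_{t'}-\Delta)\Phi\le C\Phi$. The maximum principle gives $\sup_M|\nabla^k\T|(t)\le C\sup_M|\T|(s)$. Now average over $s$ and scale back.
\end{proof}

\begin{theorem}\label{speed}
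Suppose that $Q\le K$ on $[t_1,t_2]$, that $Q(t_1)=K/4$ and that $Q(t_2)=K$. Then
\begin{equation}\int_{t_1}^{t_2}\Theta^{1/2}\,\dd t\ge cK^{-1/2}.\end{equation}
\end{theorem}

\begin{proof}
Note that $K\ge4$. Rescale by $K$, and write $\hat Q=Q/K$ and $\hat\Theta=\Theta/K$ as functions of the new time. We must bound $\epsilon=\int_{t_1}^{t_2}\hat\Theta^{1/2}\dd t$ from below. By (\ref{doubling}), the time $t'=t_1+2\eta$ is less than $t_2$, and $\hat Q(t')\le1/2$. For $t\in[t',t_2]$, Lemma \ref{linear-shi} and (\ref{ricci}) give
\[|h|+|\nabla^2h|\le CK^{-1}+C\sum_{k=0}^3|\nabla^k\T|\le C\int_{t-\eta}^t\hat\Theta^{1/2}\,\dd s.\]
At each point, $|\Rm|$ changes at a rate of at most $C(|h|+|\nabla^2h|)$. Integrating from $t'$, we get $|\Rm|\le1/2+C\epsilon$ at time $t_2$. The lemma also gives $|\T|^2+|\nabla\T|\le C\epsilon$ at that time. Therefore
\[1=\hat Q(t_2)\le K^{-1}+\tfrac12+C\epsilon\le\tfrac34+C\epsilon.\qedhere\]
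\end{proof}

\section{Perelman's $\mathcal{W}$ functional}

In this section the flow is admissible. Let $u>0$ be smooth with $\int_Mu=1$, and let $f$ equal $-\log u$ up to a constant. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(u\,\dd g)$. Integration by parts gives $\int|\nabla f|^2u=\int(\Delta f)u$ and
\[\int|\nabla f|^4u=\int\big(|\nabla f|^2\Delta f+2\nabla^2f(\nabla f,\nabla f)\big)u.\]
Consequently,
\begin{equation}\|\nabla f\|^4\le7\|\nabla^2f\|^2,\qquad\big\||\nabla f|^2\big\|\le5\|\nabla^2f\|.\label{hessian}\end{equation}

The pointwise evolution of $|\T|^2$ contains a term $\Rm*\T*\T$, which we cannot control. The following integral estimate avoids it.

\begin{lemma}\label{energy}
At each time, and for each such $u$,
\begin{equation}\int_M(\partial_t|\T|^2)\,u\le-\frac1{20}\|\Ric\|^2+C\int_M\sigma(\sigma+|\nabla f|^2)\,u.\end{equation}
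\end{lemma}

\begin{proof}
Put
\[N^2=\|\Ric\|^2+\|\nabla V\|^2+\|\dv\T\|^2,\qquad Z^2=\int\sigma(\sigma+|\nabla f|^2)u.\]
We write $\approx$ and $\lesssim$ for equality and inequality up to an error of at most $C(NZ+Z^2)$. This allows us to discard any product of one of $|\Ric|$, $|\nabla V|$, $|\dv\T|$, $\sigma$ with one of $\sigma$, $|\T||\nabla f|$. In the integrations by parts below, every term in which the derivative falls on $u$, $\phi$ or $\psi$ is of this kind.

Let $B^+$ and $B^-$ be the symmetric and skew parts of $\nabla V$, and let $G=\Ric+B^+$. By (\ref{variation}), (\ref{ricci}) and (\ref{admissible}),
\begin{equation}\begin{split}
\frac12\int(\partial_t|\T|^2)u&\approx\int\big(h_{iq}\nabla_p(\T_{ij}\phi_{pjq})-X_j\nabla_i\T_{ij}\big)u\\
&\approx\langle h,G\rangle-\langle X,\dv\T\rangle\approx-D,
\end{split}\label{dissipation}\end{equation}
where $D=\langle\Ric,G\rangle+\|\dv\T\|^2$. We claim that
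\begin{align}
\langle\Ric,B^+\rangle&\approx-\|\dv V\|^2,\label{i1}\\
\|B^+\|^2-\|B^-\|^2&\approx\|\dv V\|^2,\label{i2}\\
\|\curl V\|^2&\approx2\|B^-\|^2,\label{i3}\\
\|\curl V\|^2&\approx-\langle\curl V,\dv\T\rangle.\label{i4}
\end{align}
The contracted Bianchi identity gives $\langle\Ric,B^+\rangle\approx\frac12\langle R,\dv V\rangle$, so (\ref{i1}) follows from (\ref{ricci}). For (\ref{i2}), integrate
\[\dv(\nabla_VV-V\dv V)=|B^+|^2-|B^-|^2-(\dv V)^2+\Ric(V,V)\]
against $u$. By (\ref{contraction}), $|\curl V|^2=2|B^-|^2-\psi_{ijab}\nabla_iV_j\nabla_aV_b$. Integrating the last term by parts and using $\psi_{ijab}\nabla_i\nabla_aV_b=0$ gives (\ref{i3}). Similarly $\dv\curl V=\T*\nabla V$, so $\langle\curl V,\nabla\Tr\T\rangle\approx0$. Then (\ref{i4}) follows from (\ref{curl}).

By (\ref{i1}) and (\ref{i2}), $\langle G,B^+\rangle\approx\|B^-\|^2$. By (\ref{i3}), (\ref{i4}) and Young's inequality, $2\|B^-\|^2\lesssim\|\dv\T\|^2$. Hence
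\[D\approx\|G\|^2-\|B^-\|^2+\|\dv\T\|^2\gtrsim\|G\|^2+\tfrac12\|\dv\T\|^2.\]
Since $\Tr G=-\dv V+\T*\T$, we also have
\[\|\nabla V\|^2\approx2\|B^-\|^2+\|\dv V\|^2\lesssim\|\dv\T\|^2+7\|G\|^2.\]
It follows that
\[N^2\le2\|G\|^2+3\|\nabla V\|^2+\|\dv\T\|^2\lesssim23D.\]
So (\ref{dissipation}) gives $\int(\partial_t|\T|^2)u\le-\frac2{23}N^2+C(NZ+Z^2)\le-\frac1{20}N^2+CZ^2$.
\end{proof}

For $u=(4\pi\tau)^{-7/2}e^{-f}$, Perelman \cite{Perelman} defined
\begin{equation}\mathcal W(g,f,\tau)=\int_M[\tau(R+|\nabla f|^2)+f-7]u,\qquad\mu(g,\tau)=\inf_{\int u=1}\mathcal W.\end{equation}
Let $\dd\tau/\dd t=-1$, and let $u$ solve the conjugate heat equation $\partial_t(u\,\dd g)=-\Delta u\,\dd g$. Put $S=\Ric+\nabla^2f-\frac{g}{2\tau}$ and $E=\partial_tg+2\Ric$. Chen \cite[Section 3]{Chen} computed that
\begin{equation}\frac{\dd}{\dd t}\mathcal W=2\tau\|S\|^2-\tau\langle S,E\rangle\ge-\frac\tau8\sup_M|E|^2.\label{chen-formula}\end{equation}
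The last term is the source of the fourth power in (\ref{chen-integral}). We compensate for it by subtracting an energy density with a decreasing coefficient. A term of this form appears in M\"uller's entropy for the Ricci flow coupled to harmonic maps \cite{Muller}. Here the coefficient is not part of the flow, and we are free to choose it.

\begin{theorem}\label{monotonicity}
There is $\delta=\delta(\Lambda)\in(0,1]$ with the following property. Let $t_1\le t_2$, $\tau_2>0$ and $\tau_1=\tau_2+t_2-t_1$. If $e=\int_{t_1}^{t_2}\Theta\,\dd t\le\delta$, then
\begin{equation}\mu(g(t_2),\tau_2)\ge\mu(g(t_1),\tau_1)-Ce\big(e+\tau_1\Theta(t_1)\big).\end{equation}
\end{theorem}

\begin{proof}
Let $\tau=\tau_2+t_2-t$. Choose any positive $u(t_2)$ of mass one, and solve the conjugate heat equation back to $t_1$. Put $U=\int\sigma u$. Then $\|\sigma\|\le\Theta$ and $\|\sigma\|^2\le\Theta U$. The equality in (\ref{chen-formula}) gives
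\[\mathcal W'\ge\tau\|S\|^2-C\tau\Theta U.\]
We have $U'=\int(\partial_t|\T|^2)u+\int\sigma(\Delta f-|\nabla f|^2)u$ and $\|\nabla^2f\|\le\|S\|+\|\Ric\|+2/\tau$. So Lemma \ref{energy} and (\ref{hessian}) give
\[\begin{split}U'&\le-\tfrac1{20}\|\Ric\|^2+C\|\sigma\|\big(\|\sigma\|+\|\nabla^2f\|\big)\\
&\le\|S\|^2+C\Theta U+C\Theta/\tau.\end{split}\]
Thus there is $C_1\ge1$ such that, for any function $\lambda(t)$ with $0\le\lambda\le\tau$,
\begin{equation}(\mathcal W-\lambda U)'\ge-(\lambda'+C_1\tau\Theta)U-C_1\frac\lambda\tau\Theta.\end{equation}
Take $\delta=1/C_1$ and $\lambda(t)=C_1\int_t^{t_2}\tau\Theta\,\dd s$. Since $\tau$ is decreasing, $\lambda\le C_1e\tau\le\tau$. Hence $(\mathcal W-\lambda U)'\ge-C_1^2e\Theta$. As $\lambda(t_2)=0$, we obtain
\[\mathcal W(t_2)\ge\mu(g(t_1),\tau_1)-C_1e\tau_1\Theta(t_1)-C_1^2e^2.\]
Take the infimum over $u(t_2)$.
\end{proof}

When $e$ is not small, we use a second functional:
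\begin{equation}\nu(g,r)=\inf_{\int w^2=1}\Big\{7\log\Big(1+4r^2\int_M|\nabla w|^2\Big)-\int_Mw^2\log(r^7w^2)\Big\}.\label{nu}\end{equation}
It is a variant of the log entropy used by Ye \cite{Ye}. It has no curvature term, and its leading coefficient is $7$ rather than the critical value $7/2$. The larger coefficient stops minimizers from concentrating.

\begin{lemma}\label{crude}
\begin{enumerate}
\item[(i)] For a fixed metric, $|\nu(g,r)-\nu(g,r')|\le7|\log(r/r')|$, and $\inf_{r\le r_0}\nu(g,r)>-\infty$ for every $r_0$.
\item[(ii)] $|\mu(g(t),r^2)-\nu(g(t),r)|\le C(1+r^2\Theta(t))$.
\item[(iii)] $|\nu(g(t_2),r)-\nu(g(t_1),r)|\le C\int_{t_1}^{t_2}(\Theta+r^{-2})\,\dd t$ for $t_1\le t_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=4\int|\nabla w|^2$. The derivative of $7\log(1+r^2F)-7\log r$ with respect to $\log r$ lies in $[-7,7]$. The Sobolev and Jensen inequalities give $\int w^2\log w^2\le\frac72\log(C_g(1+F))$, where $C_g$ depends on $g$. These two facts prove (i).

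The second fact also shows that minimizing sequences are bounded in $W^{1,2}$. By Rellich's theorem there is a minimizer $w\ge0$. For this $w$, put
\[\tau=\frac{7r^2}{1+r^2F},\qquad\text{so that}\quad\tau F\le7.\]
Since $\log$ is concave, $w$ also minimizes $4\tau\int|\nabla w|^2-\int w^2\log w^2$ with this $\tau$ fixed. Such minimizers are smooth and positive \cite{Rothaus}. With $u=w^2=e^{-f}$, we have $F=\|\nabla f\|^2$, and the Euler--Lagrange equation is
\begin{equation}\tau(2\Delta f-|\nabla f|^2)+f=\tau F+\bar f,\qquad\bar f=\int fu.\label{EL}\end{equation}
Comparing $w$ with $\xi w$ gives $\int\xi^2(\log\xi^2)u\le4\tau\|\nabla\xi\|^2$ whenever $\|\xi\|=1$. Expanding at $\xi=1$ gives the Poincar\'e inequality with constant $2\tau$. In particular,
\begin{equation}\|f-\bar f\|^2\le2\tau F\le14.\label{variance}\end{equation}

Let $H=\|\nabla^2f\|^2$ and $K=\Theta+r^{-2}$. By (\ref{ricci}), one integration by parts and (\ref{hessian}),
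\begin{equation}\Big|\int\Ric(\nabla f,\nabla f)u\Big|\le C(\Theta FH)^{1/2}+C\Theta F\le\frac H4+C\Theta F.\label{ricci-term}\end{equation}
Pair the gradient of (\ref{EL}) with $u\nabla f$ and integrate. Bochner's formula and (\ref{hessian}) give
\[H+\int\Ric(\nabla f,\nabla f)u=\frac F{2\tau}=\frac{F^2}{14}+\frac F{14r^2}\le\frac H2+\frac{F}{14r^2}.\]
Together with (\ref{ricci-term}) and $F^2\le7H$, this yields
\begin{equation}H\le CKF,\qquad F\le CK.\label{minimizer}\end{equation}

To prove (ii), note that for any $u=w^2$ of mass one, Perelman's functional at the scale $r^2$ equals
\[r^2\Big(F+\int Ru\Big)-\int u\log(r^7u)-7-\tfrac72\log4\pi.\]
By (\ref{ricci}), $|\int Ru|\le F/2+C\Theta$. Since $x/2\ge7\log(1+x)-C$ for $x\ge0$, we get $\mu\ge\nu-Cr^2K$. Testing $\mu$ with the minimizer for $\nu$ and using (\ref{minimizer}) gives $\mu\le\nu+Cr^2K$.

To prove (iii), take the minimizer $w$ at a time $t_*$. At nearby times, multiply it by the constant which restores $\int w^2=1$, and insert it in (\ref{nu}). This gives a smooth upper barrier for $\nu(g(t),r)$ which touches it at $t_*$. The derivative of the barrier at $t_*$ is
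\begin{equation}-2\tau\int h(\nabla f,\nabla f)u+\int(\Tr h)(\chi+1)u,\label{barrier}\end{equation}
where, by (\ref{EL}),
\[\chi=\tau(|\nabla f|^2-F)+f-\bar f=2\tau(|\nabla f|^2-\Delta f).\]
By (\ref{ricci-term}) and (\ref{minimizer}), the first term of (\ref{barrier}) is at most $CK\tau F\le CK$ in absolute value. For the second, we use $|\Tr h-2\dv V|\le C\Theta$. The first expression for $\chi$ and (\ref{variance}) give $\int|\chi|u\le C$ and $|\nabla\chi|\le(1+2\tau|\nabla^2f|)|\nabla f|$. The second expression gives $\|\chi\|\le C\tau H^{1/2}$. Therefore
\[\begin{split}\Big|\int(\Tr h)(\chi+1)u\Big|&\le C\Theta+C\Theta^{1/2}\int\big(|\nabla\chi|+|\chi+1||\nabla f|\big)u\\
&\le C\Theta+C(\Theta F)^{1/2}(1+\tau H^{1/2})\le CK.\end{split}\]
The last step uses (\ref{minimizer}) and $\tau F\le7$.

On compact time intervals the minimizers are bounded in $W^{1,2}$, so $\nu(g(t),r)$ is continuous in $t$. At every time it has a two-sided upper barrier whose slope is at most $CK$ in absolute value. This implies (iii).
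\end{proof}

\section{$\kappa$-non-collapsing theorem}

\begin{definition}
Let $\beta(x)=\min(x,x^2)$ for $x\ge0$. For $t_0\ge0$ and $\rho>0$, put
\[I_k=\{t\in[0,t_0]:\ 2^k\rho^2\le t_0+\rho^2-t\le2^{k+1}\rho^2\}\]
and
\begin{equation}\mathcal K(t_0,\rho)=\sum_{k\ge0}\beta\Big(\int_{I_k}\Theta\,\dd t\Big).\end{equation}
\end{definition}

On $I_k$ we have $|I_k|\le t_0+\rho^2-t$. So the Cauchy--Schwarz inequality gives
\begin{equation}\mathcal K(t_0,\rho)\le\min\Big\{\int_0^{t_0}\Theta\,\dd t,\ \int_0^{t_0}(t_0+\rho^2-t)\Theta^2\,\dd t\Big\}.\label{compare}\end{equation}
In particular, a bound on (\ref{chen-integral}) gives a bound on $\mathcal K$.

\begin{theorem}\label{main}
Let $\phi(t)$, $t\in[0,t_0]$, be an admissible flow on a compact manifold $M^7$, and let $t_0+\rho^2\le\rho_0^2$. There are positive constants $C=C(\Lambda)$ and $\kappa_0=\kappa_0(g(0),\rho_0,\Lambda)$ such that, with $\kappa=\kappa_0\exp(-C\mathcal K(t_0,\rho))$, the metric $g(t_0)$ satisfies
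\begin{equation}\Vol B(p,r)\ge\kappa r^7\label{volume}\end{equation}
for all $p\in M$ and $0<r\le\rho$, and
\begin{equation}\Big(\int_M|w|^{14/5}\Big)^{5/7}\le\kappa^{-2/7}\int_M\big(|\nabla w|^2+\rho^{-2}w^2\big)\label{sobolev}\end{equation}
for all $w\in W^{1,2}(M)$.
\end{theorem}

\begin{proof}
Fix $r\le\rho$. We first show that
\begin{equation}\nu(g(t_0),r)\ge\nu\big(g(0),\sqrt{t_0+r^2}\big)-C\big(1+\mathcal K(t_0,r)\big).\label{nu-bound}\end{equation}
Let $I_k$ be the intervals in the definition of $\mathcal K(t_0,r)$. Put
\[\tau(t)=t_0+r^2-t,\qquad\nu(t)=\nu\big(g(t),\sqrt{\tau(t)}\big),\qquad e_k=\int_{I_k}\Theta\,\dd t.\]
By parts (i) and (iii) of Lemma \ref{crude},
\begin{equation}|\nu(t)-\nu(t')|\le C(1+e_k+e_{k+1})\qquad\text{for }t,t'\in I_k\cup I_{k+1}.\label{one-step}\end{equation}
Define $m$ by $2^mr^2\le\tau(0)<2^{m+1}r^2$. Since $x\le1+\beta(x)$, the case $m=0$ of (\ref{nu-bound}) follows at once.

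Suppose that $m\ge1$. For $k<m$ the interval $I_k$ has length $2^kr^2$, so it contains a time $s_k$ with $\tau(s_k)\Theta(s_k)\le2e_k$. Put $\mu_k=\mu(g(s_k),\tau(s_k))$. By Lemma \ref{crude}(ii),
\begin{equation}|\mu_k-\nu(s_k)|\le C(1+e_k).\label{switch}\end{equation}
Let $k\le m-2$ and $x=e_k+e_{k+1}$. If $x\le\delta$, then Theorem \ref{monotonicity} on $[s_{k+1},s_k]$ gives $\mu_k\ge\mu_{k+1}-Cx^2$. If $x>\delta$, then (\ref{one-step}) and (\ref{switch}) give $\mu_k\ge\mu_{k+1}-C(1+x)$. In both cases,
\begin{equation}\mu_k\ge\mu_{k+1}-C\beta(e_k+e_{k+1}).\label{chain}\end{equation}
At the two ends, (\ref{one-step}) and (\ref{switch}) give
\[\nu(t_0)\ge\mu_0-C(1+e_0),\qquad\mu_{m-1}\ge\nu(0)-C(1+e_{m-1}+e_m).\]
The function $\beta$ satisfies
\begin{equation}\beta(x)+\beta(y)\le\beta(x+y)\le4\beta(x)+4\beta(y).\label{beta}\end{equation}
So adding (\ref{chain}) over $k$ and the two end estimates proves (\ref{nu-bound}).

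On each $I_k$, the function $t_0+\rho^2-t$ varies by a factor of at most $2$. Thus $I_k$ is covered by two of the intervals which define $\mathcal K(t_0,\rho)$. Using both halves of (\ref{beta}), we get $\mathcal K(t_0,r)\le4\mathcal K(t_0,\rho)$. By Lemma \ref{crude}(i), it follows that
\begin{equation}\nu(g(t_0),r)\ge-L\quad\text{for all }r\le\rho,\qquad L=L_0+C\mathcal K(t_0,\rho),\label{L}\end{equation}
where $L_0$ depends only on $g(0)$, $\rho_0$ and $\Lambda$.

The rest is standard. For (\ref{volume}) we use the iteration of \cite{Carron}. Let $v_j=r^{-7}\Vol B(p,2^{-j}r)$. Test (\ref{L}) with a multiple of the cut-off function which is $1$ on $B(p,2^{-j-1}r)$, is $0$ outside $B(p,2^{-j}r)$, and is linear in the distance in between. By Jensen's inequality,
\[-L\le7\log\big(17\cdot4^jv_j/v_{j+1}\big)+\log v_j.\]
So $\log v_j\ge\frac78\log v_{j+1}-\frac18(L+C(j+1))$. Since the metric is smooth, $(7/8)^j\log v_j\to0$. Iterating gives $\log v_0\ge-L-C$, which is (\ref{volume}).

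For (\ref{sobolev}), let $\int w^2=1$, and apply (\ref{L}) with $r^{-2}=\rho^{-2}+4\int|\nabla w|^2$. Jensen's inequality gives $\int w^2\log w^2\ge-2\log\int|w|$. We obtain the Nash inequality
\[\Big(\int w^2\Big)^{9/7}\le16\exp(2L/7)\Big(\int|w|\Big)^{4/7}\int\big(|\nabla w|^2+\rho^{-2}w^2\big).\]
A Nash inequality implies the corresponding Sobolev inequality, with its constant multiplied by a dimensional factor \cite{BCLS}. Decreasing $\kappa_0$ if necessary, we get (\ref{sobolev}).
\end{proof}

\begin{corollary}\label{uniform}
Let $\phi(t)$, $t\in[0,T)$, be an admissible flow with $T<\infty$.
\begin{enumerate}
\item[(i)] Under (\ref{L2}), the metrics $g(t)$ satisfy (\ref{volume}) and (\ref{sobolev}) with $\rho=1$ and with $\kappa$ independent of $t$. Their diameters are uniformly bounded.
\item[(ii)] Under (\ref{dyadic}), they satisfy (\ref{volume}) and (\ref{sobolev}) with $\rho=\sqrt{T-t}$ and with $\kappa$ independent of $t$.
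\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $\mathcal K(t,1)$ is bounded by (\ref{compare}). By (\ref{ricci}), $\frac{\dd}{\dd t}\Vol M=\int\Tr h\le C\Theta\Vol M$, so the total volume is bounded. This bounds the number of disjoint unit balls, and hence the diameter.

In (ii), each interval defining $\mathcal K(t,\sqrt{T-t})$ is covered by two of the $J_k$. So (\ref{beta}) gives $\mathcal K(t,\sqrt{T-t})\le4\sum_k(\int_{J_k}\Theta\,\dd t)^2<\infty$.
\end{proof}

\begin{remark}\label{any-X}
The condition on $X$ in (\ref{admissible}) was used only for Lemma \ref{energy} and Theorem \ref{monotonicity}. Without it, (\ref{chen-formula}) still gives $\mu_k\ge\mu_{k+1}-C\int_{s_{k+1}}^{s_k}\tau\Theta^2\dd t$ in place of (\ref{chain}). So Theorem \ref{main} holds for every reasonable flow if $\mathcal K$ is replaced by $\int_0^{t_0}(t_0+\rho^2-t)\Theta^2\dd t$. In particular, the conclusion of Corollary \ref{uniform}(ii) holds for every reasonable flow which satisfies (\ref{chen-condition}).
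\end{remark}

We now show that (\ref{L2}) is optimal. The ansatz comes from \cite{KMT,Grigorian2}. A flat singular solution on the 7-torus also appears in \cite{DwivediSuan}.

\begin{example}
Let $(\omega,\Omega)$ be the standard SU(3) structure on a flat 6-torus with metric $g_6$, and let $x\in\mathbb R/2\pi\mathbb Z$. Fix $b\ge0$, let $\ell=\sqrt{2(T-t)}$, and put
\begin{equation}\phi=\ell^{1+2b}\dd x\wedge\omega+\ell^{3b}\,\mathrm{Re}(e^{ix}\Omega).\end{equation}
Then
\[g=\ell^2\dd x^2+\ell^{2b}g_6,\quad\psi=\ell^{1+3b}\dd x\wedge\mathrm{Im}(e^{ix}\Omega)-\tfrac12\ell^{4b}\omega^2,\quad\T=-\ell\,\dd x^2.\]
The metric is flat, $\T$ is parallel, $|\T|=1/\ell$ and $\ell'=-1/\ell$. So $\phi$ solves the Ricci-harmonic flow
\[h_{ij}=-R_{ij}+(b-1)\T_{ik}\T_{jk}-b|\T|^2g_{ij},\qquad X=\dv\T.\]
For $b=0$ we have $\dd\psi=0$, $\partial_t\psi=\ell^{-1}\dd\phi$, $\Delta_\psi\psi=-\ell^{-1}\dd\phi$ and $\Tr\T=-\ell^{-1}$. In that case $\phi$ also solves the modified co-flow (\ref{coflow}) with $A=0$.

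The total volume is a constant times
\[\ell^{1+6b}=\ell(0)^{1+6b}\exp\Big(-(1+6b)\int_0^t\sup_M|\T|^2\,\dd s\Big).\]
So the flow collapses on every fixed scale, although $R=0$, and the exponential form of $\kappa$ cannot be improved. On the other hand, $\sup_M|\T|\in L^q(0,T)$ for every $q<2$, and $\|\T\|_{L^p(M)}$ is bounded whenever $p\le1+6b$. Together with Corollary \ref{uniform}(i), this proves the statement about $L^q_tL^p_x$ in the introduction.
\end{example}

These structures are not closed, so they do not show that (\ref{L2}) is optimal for the Laplacian flow alone. For $b>1$ they collapse even on the scale $\sqrt{T-t}$, while the terms of the series (\ref{dyadic}) are constant. We do not know whether (\ref{dyadic}) can be replaced by the condition that its terms tend to zero.

\section{Finite time singularity}

Our first application needs no assumption on the torsion.

\begin{theorem}\label{rate}
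Let $\phi(t)$ be a reasonable flow on a compact manifold $M^7$ whose maximal existence time $T$ is finite. Then for every $t<T$,
\begin{equation}Q(t)^{-1/2}\le C\int_t^T\Theta^{1/2}\,\dd s.\label{rate1}\end{equation}
Moreover,
\begin{equation}\limsup_{t\to T}\Big[(T-t)^2\,\Theta(t)\max_{s\le t}Q(s)\Big]\ge c.\label{rate2}\end{equation}
\end{theorem}

\begin{proof}
By \cite[Theorem 5.1]{Chen}, $Q\to\infty$ as $t\to T$. Applying Theorem \ref{speed} between $t$ and the first later time at which $Q$ equals $4Q(t)$ gives (\ref{rate1}).

For large $j$, let $t_j$ be the first time at which $Q=4^j$. By (\ref{doubling}), $T-t_j\ge4^{-j}/C_0$. Suppose that the bracket in (\ref{rate2}) is at most $\epsilon^2$ near $T$. For large $j$, Theorem \ref{speed} gives
\[c\,2^{-j}\le\int_{t_j}^{t_{j+1}}\Theta^{1/2}\,\dd t\le\epsilon\,2^{-j}\log\frac{T-t_j}{T-t_{j+1}}.\]
If $\epsilon\le c/\log8$, then $T-t_j=O(8^{-j})$, which is a contradiction.
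\end{proof}

Inequality (\ref{rate2}) implies the second estimate of \cite[Theorem 5.3]{Chen}. For bounded torsion, (\ref{rate1}) bounds $(T-t)^2Q(t)$ from below at every time, and not only along a sequence.

Combining this with non-collapsing, we can describe the blow-up limits.

\begin{theorem}
Let $\phi(t)$ be a reasonable flow on a compact manifold $M^7$ whose maximal existence time $T$ is finite. Assume either that it is admissible and satisfies (\ref{dyadic}), or that it satisfies (\ref{chen-condition}). Then
\begin{equation}\lim_{t\to T}(T-t)Q(t)=\infty.\label{typeII}\end{equation}
Let $t_i\to T$ be any sequence with $Q_i:=Q(t_i)=\max_{t\le t_i}Q(t)$, and let $p_i$ be a point at which the supremum defining $Q(t_i)$ is attained. Then a subsequence of $(M,Q_i^{3/2}\phi(t_i),p_i)$ converges smoothly to a complete, non-flat, torsion-free G$_2$ structure $(M_\infty,\phi_\infty,p_\infty)$. There is $\kappa>0$, independent of the sequence, such that
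\begin{equation}\Vol_{g_\infty}B_{g_\infty}(p,r)\ge\kappa r^7\qquad\text{for all }p\in M_\infty,\ r>0.\end{equation}
\end{theorem}

\begin{proof}
In both cases (\ref{dyadic}) holds, so $\epsilon_k=\int_{J_k}\Theta\,\dd t\to0$. For $t\in J_m$,
\[\int_t^T\Theta^{1/2}\,\dd s\le\sum_{k\ge m}(|J_k|\epsilon_k)^{1/2}=o(\sqrt{T-t}).\]
Thus (\ref{typeII}) follows from (\ref{rate1}).

By (\ref{typeII}), for large $i$ the interval $[t_i-\eta/Q_i,t_i]$ lies in two consecutive $J_k$, and their indices tend to infinity. Lemma \ref{linear-shi} and the Cauchy--Schwarz inequality give, for $j=0,1$,
\[Q_i^{-(1+j)/2}\sup_M|\nabla^j\T|(t_i)\le C\Big(\int_{t_i-\eta/Q_i}^{t_i}\Theta\,\dd t\Big)^{1/2}\to0.\]
So the torsion of $Q_i^{3/2}\phi(t_i)$ and its first derivative tend to zero uniformly. Consequently, the norm of the rescaled curvature at $p_i$ tends to $1$.

By Chen's Shi-type estimate, all derivatives of the rescaled curvature and torsion are bounded. By Corollary \ref{uniform}(ii) or Remark \ref{any-X}, every rescaled ball of radius $r\le\sqrt{Q_i(T-t_i)}$ has volume at least $\kappa r^7$. This upper limit on $r$ tends to infinity by (\ref{typeII}). In particular, the injectivity radii are bounded below. The Cheeger--Gromov theorem gives a smooth complete limit of a subsequence of the metrics, and the Arzel\`a--Ascoli theorem gives a limit of the 3-forms. The limit has $\T=0$ and $|\Rm|(p_\infty)=1$, and it inherits the volume bound at every radius.
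\end{proof}

\end{document}
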